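# Shortest resolutions of Hopf crossed products, and a cosemisimple counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guccione and Guccione resolved a Hopf crossed product $E=A\#_fH$ using the bar resolutions of $A$ and $H$. We allow arbitrary resolutions and faithfully flat Hopf–Galois extensions. For smooth $A$ we determine when $E$ has a finite resolution and what its shortest length is. In particular $\operatorname{cd}E=\operatorname{cd}A+\operatorname{gldim}H$ whenever $\operatorname{gldim}H<\infty$, which proves an equality suspected by Le Clainche. We also construct, in characteristic zero, a cosemisimple Hopf algebra of infinite global dimension with a cocycle twist of global dimension 3. This answers two questions of Bichon negatively in the cosemisimple case.

## 1. Introduction

We work over a field $k$. Modules and comodules over a Hopf algebra $H$ are on the right. For an algebra $R$, put $\operatorname{cd}R=\operatorname{pd}_{R^e}R$. We say that $R$ is $FP_\infty$ if it has a resolution by finitely generated projective bimodules, and *smooth* if also $\operatorname{cd}R<\infty$. It is standard that $\operatorname{cd}H=\operatorname{gldim}H=\operatorname{pd}_Hk$, and that $H$ is $FP_\infty$ exactly when the module $k$ is.

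Let $E\ne0$ be an $H$-comodule algebra and $A=E^{\mathrm{co}H}$. Call $A\subset E$ *admissible* if:

- the map $\mathrm{can}:E\otimes_AE\to E\otimes H$, $x\otimes y\mapsto xy_0\otimes y_1$, is bijective;
- $E$ is faithfully flat as a left $A$-module;
- $E$ is an injective $H$-comodule.

Every crossed product with invertible cocycle is admissible [Mo, Chapters 7–8]. So is every faithfully flat Hopf–Galois extension with bijective antipode [Sc, Theorem I].

### Known results

The main theorem of [GG] gives a bimodule resolution of $A\#_fH$ with terms $\bigoplus E\otimes\bar H^{\otimes s}\otimes\bar A^{\otimes r}\otimes E$. Its filtration recovers Ştefan's spectral sequences [St]. It was extended to more general crossed products in [CGGV]. The resolution of [GG] has infinite length unless $E=k$, and its terms of positive degree have infinite rank if $\dim E=\infty$.

Le Clainche [L1] proved that a faithfully flat Galois extension $E$ is smooth if $A$ and $H$ are smooth and the antipode is bijective. He noted that $\operatorname{cd}E\le\operatorname{cd}A+\operatorname{gldim}H$ and suspected equality [L1, §4]. Under those hypotheses, equality was known in the following cases:

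- Galois objects [Yu];
- smash products [LM];
- exact sequences of Hopf algebras [L2];
- skew Calabi–Yau $A$ and $H$ [Z2].

For $A=k$, Bichon [B3], following Ren and Zhu [RZ], assumes only that $\operatorname{gldim}H<\infty$. The prototype for groups is Fel'dman's theorem [Fe].

Bichon [B1] asked whether $\operatorname{gldim}H$ depends only on the tensor category of $H$-comodules, and whether it equals the Gerstenhaber–Schack dimension $\operatorname{cd}_{GS}H$. Zhu [Z1] disproved this in general. Monoidal invariance does hold when both dimensions are finite [RZ, B3]. For cosemisimple $H$, one has $\operatorname{cd}H=\operatorname{cd}_{GS}H$ when the latter is finite [B2]. To my knowledge, the general cosemisimple case of both questions has remained open.

### Results

**Theorem A.** Let $P\to A$ be any projective bimodule resolution.

1. Let $A\subset E$ be admissible, and let $Q=(U_s\otimes H)_{s\geq0}$ be any free resolution of $k$. Then $E$ has a projective bimodule resolution
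$$X_n=\bigoplus_{r+s=n}U_s\otimes(E\otimes_AP_r\otimes_AE).$$
For each $E$-bimodule $M$, filtering by $s$ gives spectral sequences with second pages
$$\operatorname{Tor}^H_s(k,HH_r(A,M))\Rightarrow HH_{r+s}(E,M),\qquad \operatorname{Ext}_H^s(k,HH^r(A,M))\Rightarrow HH^{r+s}(E,M).$$
2. If $E=A\#_fH$, with $f$ not necessarily invertible, then $E$ has a projective bimodule resolution with terms $\bigoplus_{r+s=n}E\otimes_A(E/A)^{\otimes_As}\otimes_AP_r\otimes_AE$.

Taking bar resolutions gives the modules of [GG]. The proof uses the same device as [GG] and Wall [Wa]. The main new results are the next two theorems. The first shows that the construction is optimal in length and in finite generation.

Let $\Sigma(R)$ be the set of $n$ such that $HH^n(R,M)\ne0$ for some free bimodule $M$. Let $\Sigma(H)$ be the set of $n$ such that $\operatorname{Ext}_H^n(k,V)\ne0$ for some free module $V$. The two meanings of $\Sigma(H)$ agree, by part 1 below with $E=H$. Put $g=\sup\Sigma$. This is the analogue of Ikenaga's dimension [Ik], and it equals the Gorenstein projective dimension when the latter is finite [Ho].

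**Theorem B.** Let $A\subset E$ be admissible, with $A$ of type $FP_\infty$.

1. Put $W^q=HH^q(A,E\otimes A)$. For every vector space $U$,
$$HH^n(E,E\otimes U\otimes E)\cong\bigoplus_{p+q=n}\operatorname{Ext}^p_H(k,U\otimes W^q\otimes H).$$
Moreover, $\Sigma(E)=\Sigma(A)+\Sigma(H)$.
2. If $\operatorname{cd}E<\infty$, then $\operatorname{cd}E=g(A)+g(H)$. If $A$ is smooth and $\operatorname{gldim}H<\infty$, then
$$\operatorname{cd}E=\operatorname{cd}A+\operatorname{gldim}H.$$
3. $E$ is $FP_\infty$ if and only if $H$ is.
4. If $A$ is smooth, then $\operatorname{cd}E<\infty$ if and only if the complex $\mathbf R\!\operatorname{Hom}_{A^e}(A,E)$ has finite projective dimension over $H$.

Thus, if $E$ has any resolution of finite length, then $X$ truncates to a projective resolution of length $g(A)+g(H)$, and none is shorter. This length does not depend on the action or the cocycle. If $E$ has any finitely generated resolution, then $X$ can be chosen finitely generated.

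Part 2 proves Le Clainche's equality without assuming that $H$ is smooth. The hypothesis on $A$ cannot be dropped: for the free groups, $kF_2=kF_\infty\#k\mathbb Z$, and all three algebras have $\operatorname{cd}=1$. Part 3 extends the monoidal invariance of $FP_\infty$ proved in [Z1].

**Theorem C.** Suppose $\operatorname{char}k=0$. There are a cosemisimple Hopf algebra $H_1$ and an invertible cocycle $f:H_1\otimes H_1\to k$ with the following properties.

1. $\operatorname{gldim}H_1=\infty$.
2. The cosemisimple Hopf algebra $H_0=H_1^f$ is smooth, of global dimension 3.
3. The crossed product $k\#_fH_1$ is smooth, with $\operatorname{cd}=3$.

So $g(H)$ cannot be replaced by $\operatorname{gldim}H$ in the first assertion of Theorem B(2), even for cosemisimple $H$ in characteristic zero. Global dimension is also not a monoidal invariant of cosemisimple Hopf algebras. Finally, $\operatorname{cd}_{GS}$ is a monoidal invariant that bounds $\operatorname{cd}$ from above [B1]. Over $\mathbb C$ we therefore get
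$$\operatorname{cd}H_0=3,\qquad\operatorname{cd}_{GS}H_0=\infty .$$
We make no claim about compact quantum groups.

## 2. The resolution

Let $A\subset E$ be admissible. For an $E$-bimodule $M$ and an $H$-module $V$, make $M\otimes V$ a bimodule by
$$x(m\otimes v)y=xmy_0\otimes vy_1 .$$
The functor $F(V)=E\otimes V$ is exact, $F(k)=E$, and $\mathrm{can}$ identifies $F(H)$ with $E\otimes_AE$. Since $F(V)=V\otimes_HF(H)$, its right adjoint is
$$G(M)=\operatorname{Hom}_{E^e}(F(H),M)=M^A,\qquad m\cdot h=h^{[1]}mh^{[2]},$$
where $h^{[1]}\otimes_Ah^{[2]}=\mathrm{can}^{-1}(1\otimes h)$. We have $h^{[1]}h^{[2]}=\varepsilon(h)$, and colinearity of $\mathrm{can}$ gives
$$h^{[1]}\otimes_A(h^{[2]})_0\otimes(h^{[2]})_1=(h_1)^{[1]}\otimes_A(h_1)^{[2]}\otimes h_2.\tag{1}$$

The augmented complex $P\to A$ splits as a complex of left $A$-modules, and $E$ is left flat. Hence $E\otimes_AP\otimes_AE$ is a projective resolution of $F(H)$. Therefore $R^qG(M)=HH^q(A,M)$ and $\operatorname{Tor}_q^{E^e}(M,F(H))=HH_q(A,M)$. This defines the $H$-actions in Theorem A, and the complex in Theorem B(4) is $\mathbf RG(E)$.

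As $F$ is exact, $G$ preserves injectives. So, as in [St, Z2],
$$\mathbf R\!\operatorname{Hom}_{E^e}(F(V),M)=\mathbf R\!\operatorname{Hom}_H(V,\mathbf RG(M)).\tag{2}$$

We use the following standard lemma ([Wa]; [GG, Appendix A]).

**Lemma 1.** Let $Y$ be a nonnegative chain complex of modules, and let $(X_{\bullet s},d^0)\to Y_s$ be projective resolutions. There are maps $d^l:X_{rs}\to X_{r+l-1,s-l}$, for $l\geq1$, such that $\sum_{l\geq0} d^l$ is a differential on $X=\bigoplus X_{rs}$ and the augmentations define a quasi-isomorphism $X\to Y$. On $X_{0s}$, the map $d^1$ lifts the differential of $Y$. The other components are obtained by recursively solving $d^0d^l=-\sum_{j=0}^{l-1}d^{l-j}d^j$.

**Proof of Theorem A.** (1) The complex $Y=F(Q)$ resolves $E$, and $U_s\otimes(E\otimes_AP\otimes_AE)$ is a projective resolution of $Y_s$. Apply Lemma 1. The first pages of the two spectral sequences are
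$$\operatorname{Tor}^{E^e}_r(M,Y_s)=Q_s\otimes_HHH_r(A,M),\qquad \operatorname{Ext}_{E^e}^r(Y_s,M)=\operatorname{Hom}_H(Q_s,HH^r(A,M)).$$
Up to signs, $d^1$ is a map of resolutions lifting $Y_s\to Y_{s-1}$. So the first differentials are induced by the differential of $Q$, which gives the second pages.

(2) The bimodule $N_s=(E/A)^{\otimes_As}$ is free as a left $A$-module, so $N_s\otimes_AP_r$ is a projective $A$-bimodule. By left splitness of $P\to A$ and left freeness of $E$, the complex $E\otimes_AN_s\otimes_AP\otimes_AE$ is a projective resolution of $Y_s=E\otimes_AN_s\otimes_AE$. Apply Lemma 1 to the normalized relative bar resolution $Y\to E$. ∎

## 3. Proof of Theorem B

Choose $P$ to consist of finitely generated free bimodules.

**Lemma 2.** For every $E$-bimodule $M$ and $H$-module $V$, the natural map
$$\tau:HH^q(A,M)\otimes V\to HH^q(A,M\otimes V)$$
is an isomorphism of $H$-modules, where $H$ acts diagonally on the source.

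*Proof.* As an $A$-bimodule, $M\otimes V$ is a direct sum of copies of $M$. So $\tau$ is bijective by the choice of $P$. For $q=0$, equation (1) gives
$$(m\otimes v)\cdot h=h^{[1]}m(h^{[2]})_0\otimes v(h^{[2]})_1=m\cdot h_1\otimes vh_2 .$$
For $q>0$, embed $M$ in an injective $E$-bimodule $I$. The connecting map $HH^{q-1}(A,I/M)\to HH^q(A,M)$ is onto. Connecting maps are $H$-linear and commute with $\tau$, so $H$-linearity follows by induction on $q$. ∎

The idea of using a Hopf module structure in the next lemma is taken from Zhu [Z2].

**Lemma 3.** Let $M=E\otimes U\otimes E$. Then
$$\mathbf RG(M)\cong\bigoplus_q(U\otimes W^q\otimes H)[-q]$$
in the derived category of $H$-modules. Moreover, $W^q\neq0$ if and only if $q\in\Sigma(A)$.

*Proof.* The coaction on the last factor is an $E$-bimodule map $M\to M\otimes H$. It makes $C=\operatorname{Hom}_{A^e}(P,M)$ a complex of comodules. By Lemma 2, the induced coaction on $H^q(C)=HH^q(A,M)$ is $H$-linear. Thus $H^q(C)$ is a Hopf module, and the fundamental theorem [Mo, 1.9.4] gives
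$$H^q(C)\cong H^q(C)^{\mathrm{co}H}\otimes H .$$
In particular, $H^q(C)$ is a free module and an injective comodule.

Each $C^q$ is a direct sum of copies of the comodule $E$, so it is also injective. If $\operatorname{im}d^{q-1}$ is injective, then
$$\ker d^q\cong\operatorname{im}d^{q-1}\oplus H^q(C)$$
is injective. Then $C^q\cong\ker d^q\oplus\operatorname{im}d^q$, so $\operatorname{im}d^q$ is injective. By induction from $q=0$, the complex $C$ splits as a complex of comodules. Taking coinvariants therefore commutes with its cohomology:
$$H^q(C)^{\mathrm{co}H}=HH^q(A,E\otimes U\otimes A)=U\otimes W^q .$$

A complex of $H$-modules with free cohomology is quasi-isomorphic to its cohomology: lift a basis to cocycles. Applying this to $\mathbf RG(M)$ proves the first assertion.

Finally,
$$\operatorname{Hom}_{A^e}(P,E\otimes A)=\operatorname{Hom}_{A^e}(P,A\otimes A)\otimes_AE,$$
where $A$ acts by right multiplication on the first factor of $A\otimes A$. By faithful flatness, $W^q\ne0$ exactly when $HH^q(A,A\otimes A)\ne0$. Since $HH^q(A,-)$ preserves direct sums, this means $q\in\Sigma(A)$. ∎

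**Part 1.** The formula follows from (2) and Lemma 3, and it gives $\Sigma(E)\subseteq\Sigma(A)+\Sigma(H)$. Conversely, if $W^q\ne0$, then $U\otimes H$ is a direct summand of $U\otimes W^q\otimes H$. This gives the reverse inclusion.

**Part 2.** If a nonzero module $N$ has finite projective dimension $n$, then $\operatorname{Ext}^n(N,-)$ is nonzero and right exact. It is therefore nonzero on some free module. So $g=\operatorname{cd}$ whenever $\operatorname{cd}$ is finite.

If $\operatorname{cd}E<\infty$, then $\Sigma(E)$ is nonempty with maximum $\operatorname{cd}E$. By part 1, $\Sigma(A)$ and $\Sigma(H)$ are nonempty and bounded, and their maxima add up to $\operatorname{cd}E$. If $\operatorname{cd}A$ and $\operatorname{gldim}H$ are finite, the cohomological spectral sequence shows that $\operatorname{cd}E$ is finite. The second assertion follows.

**Part 3.** If $H$ is $FP_\infty$, take all $U_s$ finite-dimensional in Theorem A.

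For the converse, call a directed system *null* if its colimit is zero. A module $N$ is $FP_\infty$ if and only if $\varinjlim\operatorname{Ext}^n(N,V_i)=0$ for all $n$ and all null systems $(V_i)$ [Bi, Theorem 1.3].

Suppose $E$ is $FP_\infty$. Assume inductively that this vanishing holds for the $H$-module $k$ in all degrees less than $n$, and let $(V_i)$ be null. Take the colimit of the natural spectral sequences associated with (2) for the bimodules $E\otimes V_i$. By Lemma 2, it reads
$$E_2^{pq}=\varinjlim\operatorname{Ext}_H^p(k,HH^q(A,E)\otimes V_i)\ \Rightarrow\ \varinjlim HH^{p+q}(E,E\otimes V_i)=0 .$$
The columns $p<n$ vanish by induction, so $E_2^{n0}=E_\infty^{n0}=0$.

The line $k1\subset E^A$ is a trivial $H$-submodule. We thus have exact sequences
$$\operatorname{Ext}_H^{n-1}(k,(E^A/k)\otimes V_i)\to\operatorname{Ext}_H^n(k,V_i)\to\operatorname{Ext}_H^n(k,E^A\otimes V_i).$$
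Both outer terms have zero colimit, hence so does the middle term. This completes the induction.

**Part 4.** Bounded complexes of finite projective dimension form a thick subcategory of the derived category. By Lemma 3 and smoothness of $A$, it contains $\mathbf RG(M)$ for every free bimodule $M$. So it contains $\mathbf RG(E)$ if $\operatorname{cd}E<\infty$.

Conversely, suppose $\mathbf RG(E)$ is isomorphic to a bounded complex $K$ of projective $H$-modules. The terms of $F(K)$ are summands of direct sums of copies of $F(H)$, so they have projective dimension at most $\operatorname{cd}A$. By the triangle identity for the adjunction (2), $E=F(k)$ is a retract of $F\,\mathbf RG\,F(k)\cong F(K)$. Hence $\operatorname{cd}E<\infty$. ∎

## 4. Proof of Theorem C

From now on $\operatorname{char}k=0$. We construct two fibre functors on one semisimple tensor category. The construction is motivated by the Frobenius algebra in $\operatorname{Rep}\mathfrak{osp}(1|2)$ that appears in [KOK, §5.5], but no facts about supergroups are used.

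### 4.1. A semisimple category

Let $\mathcal T$ be the two-coloured Temperley–Lieb 2-category (see [El]) with loop values 1 and 0. It has objects $a,b$ and generating 1-morphisms $x:a\to b$ and $y:b\to a$, concatenated from left to right. Its 2-morphisms are generated by
$$\cup_a:1_a\to xy,\quad\cap_a:xy\to1_a,\quad\cup_b:1_b\to yx,\quad\cap_b:yx\to1_b .$$
The relations are the four zigzag identities and
$$\cap_a\cup_a=1,\qquad\cap_b\cup_b=0.$$
Crossingless matchings form bases of the spaces of 2-morphisms.

Let $w_m=xyx\cdots$ have length $m\geq0$. Let $\mathcal T_a$ be the additive, idempotent completion of the category of these words. Its even part $\mathcal C$ is a rigid monoidal category.

**Lemma 4.** The category $\mathcal T_a$ is semisimple. Its simple objects $S_m$, $m\geq0$, have endomorphism ring $k$. Each $w_m$ is the direct sum of $S_m$ and of copies of objects $S_l$ with $l<m$.

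*Proof.* We use Wenzl's recursion [We]. Write $\cap_i,\cup_i$ for the cap and cup on strands $i,i+1$. Then $\cap_i\cup_i=\delta_i$, where $\delta_i=1$ for odd $i$ and $\delta_i=0$ for even $i$. The recursion $p_1=1$, $p_{m+1}=\delta_{m+1}-p_m^{-1}$ has the solution
$$p_{2j-1}=j,\qquad p_{2j}=-1/j .$$
These scalars are all nonzero. Suppressing identity strands on the right, define $J_m\in\operatorname{End}(w_m)$ by
$$J_0=1,\qquad J_1=1,\qquad J_{m+1}=J_m-p_m^{-1}J_m\cup_m\cap_mJ_m .$$
We claim:

- (i) $J_m-1$ is a combination of non-identity diagrams;
- (ii) $\cap_iJ_m=0$ and $J_m\cup_i=0$ for $i<m$;
- (iii) $\cap_mJ_m\cup_m=p_mJ_{m-1}$.

These hold for $m=1$. Assume them up to $m$. Then (i) and (ii) give $J_m^2=J_m=J_{m-1}J_m=J_mJ_{m-1}$. For $m+1$, property (i) is clear. The only new case of (ii) is
$$\cap_mJ_{m+1}=\cap_mJ_m-J_{m-1}\cap_mJ_m=0,$$
together with its mirror image. The zigzag identities give $\cap_{m+1}J_{m+1}\cup_{m+1}=(\delta_{m+1}-p_m^{-1})J_m$, which is (iii).

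Let $S_m$ be the image of $J_m$. By (i) and (ii), $\operatorname{Hom}(S_m,S_l)$ is $k$ if $m=l$ and zero otherwise. The maps $\cap_mJ_m$ and $p_m^{-1}J_m\cup_m$ compose to $J_{m-1}$ in one order and to $J_m-J_{m+1}$ in the other. So, for $m\geq 1$, adding a strand to $S_m$ gives $S_{m+1}\oplus S_{m-1}$. The lemma follows by induction. ∎

### 4.2. Two fibre functors

**The functor $\omega_0$.** Put $n=4$ and
$$q=\operatorname{diag}(q_1,\dots,q_4)=\operatorname{diag}(\tfrac38,\tfrac38,\tfrac38,-\tfrac18).$$
Then $\operatorname{tr}q=1$ and $\operatorname{tr}q^{-1}=0$. Send $x$ and $y$ to vector spaces with bases $\xi_1,\dots,\xi_n$ and $\eta_1,\dots,\eta_n$, and set
$$\cup_a=\sum_i\xi_i\otimes\eta_i,\qquad\cap_b(\eta_i\otimes\xi_j)=\delta_{ij},$$
$$\cup_b=\sum_iq_i^{-1}\eta_i\otimes\xi_i,\qquad\cap_a(\xi_i\otimes\eta_j)=q_i\delta_{ij}.$$
These maps satisfy the relations of $\mathcal T$.

**The functor $\omega_1$.** Let $B$ be the exterior algebra on four generators. Let $(b_I)$ be its monomial basis, and $t$ its top monomial, which is central. Let $\varphi_0$ be the coefficient of $t$. The basis $(b^I)$ with $\varphi_0(b^Ib_{I'})=\delta_{II'}$ satisfies $b_Ib^I=(-1)^{|I|}t$.

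The form $\varphi(z)=\varphi_0(z(1+t))$ is a Frobenius form with $\varphi(1)=1$. Its Casimir element is $\sum_Ib_I\otimes b^I(1-t)$. Multiplying the two tensor factors gives $\sum_I(-1)^{|I|}t=0$.

Define $\omega_1$, with values in algebras and bimodules, by
$$a\mapsto k,\qquad b\mapsto B,\qquad x\mapsto{}_kB_B,\qquad y\mapsto{}_BB_k.$$
Send $\cup_a,\cap_a,\cap_b,\cup_b$ respectively to the unit, to $\varphi$, to the multiplication, and to the bimodule map $B\to B\otimes B$ defined by the Casimir element. The zigzag identities are the unit and Frobenius identities. The loop values are 1 and 0, as just computed.

**The Hopf algebras.** Both constructions restrict to linear monoidal functors $\mathcal C\to\mathrm{vec}$. They are exact by Lemma 4. They are faithful because the evaluation of a nonzero object is a split epimorphism onto the unit.

By Tannaka reconstruction [Ul], $H_i=\operatorname{coend}(\omega_i|_{\mathcal C})$ is a Hopf algebra, and $\omega_i$ identifies $\mathcal C$ with its tensor category of finite-dimensional comodules. Thus $H_0$ and $H_1$ are cosemisimple.

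Both functors send $w_{2m}$ to a space of dimension $16^m$. By Lemma 4, they give the same dimension to every simple object of $\mathcal C$, so they are isomorphic as linear functors. Their monoidal structures therefore differ by an invertible cocycle $f$ on $H_1$. Consequently $H_0\cong H_1^f$, and $k\#_fH_1$ is an $H_0$–$H_1$ bi-Galois object [Sa].

### 4.3. The global dimension of $H_1$ is infinite

The algebra $B=\omega_1(xy)$ is an $H_1$-comodule algebra, since its unit and multiplication come from $\mathcal C$. Let $\mathcal M$ be the category of right $B$-modules in $H_1$-comodules. The objects $\omega_1(cx)=\omega_1(c)\otimes B$, for $c\in\mathcal C$, generate $\mathcal M$. Moreover,
$$\operatorname{Hom}_{\mathcal T_a}(cx,c'x)\cong\operatorname{Hom}_{\mathcal C}(c,c'xy)\cong\operatorname{Hom}_{\mathcal M}(\omega_1(c)\otimes B,\omega_1(c')\otimes B).$$
The first isomorphism bends the last strand using $\cup_a$. The second is the free module adjunction. Their composite is the map induced by $\omega_1$, so $\omega_1$ embeds the odd part of $\mathcal T_a$ fully faithfully in $\mathcal M$.

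By Lemma 4, the objects $N_j=\omega_1(S_{2j+1})$ generate $\mathcal M$, and every nonzero map between them is an isomorphism. Any nonzero subobject of $N_j$ receives a nonzero map from some $N_l$, so it equals $N_j$. Thus the generators are simple, and $\mathcal M$ is semisimple. For every $N\in\mathcal M$, the action $N\otimes B\to N$ therefore splits, and $N$ is projective over $B$.

Let $\chi:B\to k$ be the augmentation. The formula $\iota(z)=\chi(z_0)z_1$ defines a colinear algebra map $B\to H_1$ with $\varepsilon\iota=\chi$. It makes $H_1$ an object of $\mathcal M$, so $H_1$ is a projective right $B$-module. Restricting projective resolutions along $\iota$ gives
$$\operatorname{pd}_{H_1}k\geq\operatorname{pd}_Bk=\infty .$$

### 4.4. The algebra $H_0$ is smooth of dimension 3

The algebra $L$ below is a two-vertex version of a universal cosovereign Hopf algebra. Related Gröbner basis computations appear in [B4, Ma].

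**A presentation.** Take the quiver with vertices $a,b$ and arrows $u_{ij}:a\to b$ and $v_{ij}:b\to a$, for $1\le i,j\le n$. Let $D=ke_a\oplus ke_b$, and let $Z$ be the span of the arrows. Define the matrices
$$X_1=u,\qquad Y_1=v^{\mathsf T},\qquad X_2=u^{\mathsf T},\qquad Y_2=qvq^{-1}.$$
Let $L$ be the quotient of the path algebra $T_DZ$ by the relations
$$X_\nu Y_\nu=e_aI,\qquad Y_\nu X_\nu=e_bI\qquad(\nu=1,2).\tag{3}$$
These say exactly that the four cups and caps defining $\omega_0$ commute with the formal coactions $\xi_j\mapsto\sum_i\xi_i\otimes u_{ij}$ and $\eta_j\mapsto\sum_i\eta_i\otimes v_{ij}$.

The coend $H_0$ can be computed on the words $w_{2m}$. It is the span of their matrix coefficients, which are the closed paths at $a$, modulo the relations making all morphisms colinear. Multiplication is concatenation. It suffices to impose the relations for a single cup or cap with identity strands on both sides. These are the relations (3), multiplied by paths on both sides. Hence $H_0=e_aLe_a$.

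By (3), $Le_aL=L$. Smoothness and $\operatorname{cd}$ are Morita invariant, so it suffices to treat $L$.

**The quadratic relations.** Let $[X_\nu]_j=X_\nu Y_\nu X_\nu\cdots$ and $[Y_\nu]_j=Y_\nu X_\nu Y_\nu\cdots$ be the products of $j$ factors, computed in $T_DZ$. Let $R$ be the span of the entries of the four matrices with $j=2$. Direct expansion gives
$$\operatorname{tr}(q[X_1]_2)=\operatorname{tr}(q[X_2]_2),\qquad\operatorname{tr}(q^{-1}[Y_1]_2)=\operatorname{tr}(q^{-1}[Y_2]_2).\tag{4}$$

Order the $u_{ij}$ lexicographically, order the $v_{ij}$ in the opposite way, and put every $u_{ij}$ below every $v_{kl}$. Order paths by length and then lexicographically. The leading paths of the entries of $[X_\nu]_2$ and $[Y_\nu]_2$ are:

- type $\nu=1$: $\ u_{in}v_{jn}$ and $v_{1i}u_{1j}$;
- type $\nu=2$: $\ u_{ni}v_{nj}$ and $v_{i1}u_{j1}$.

Only $u_{nn}v_{nn}$ and $v_{11}u_{11}$ occur twice. So (4) gives all linear dependencies among the entries, and the listed paths form the set $\Omega$ of all leading paths of $R$.

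The right sides of (3) also satisfy (4). They therefore define a $D$-bimodule map $\theta:R\to D$, and $L=T_DZ/(r-\theta(r):r\in R)$.

**The Koszul spaces.** With tensor products over $D$, put $K_0=D$, $K_1=Z$ and
$$K_j=\bigcap_{i=0}^{j-2}Z^{\otimes i}\otimes R\otimes Z^{\otimes(j-2-i)}\qquad(j\ge2).$$

*Claim.* For $j\ge3$, the $4n^2$ entries of $[X_\nu]_j$ and $[Y_\nu]_j$, $\nu=1,2$, form a basis of $K_j$.

These entries lie in $K_j$ by associativity of matrix multiplication. Call a path a *chain* if all its subpaths of length two lie in $\Omega$. The leading path of any nonzero element of $K_j$ is a chain.

Two adjacent subpaths of a chain cannot have different types, since an index of their common arrow would have to equal both $1$ and $n$. So a chain of length $j\geq3$ has a unique type $\nu$ throughout. Up to a scalar, it is the term of an entry of $[X_\nu]_j$ or $[Y_\nu]_j$ in which every summation index following an $X_\nu$ is $n$, and every one following a $Y_\nu$ is $1$. This is the leading term of that entry.

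Thus taking leading paths is a bijection from the entries to the chains of length $j$. The claim follows.

**A resolution of $L$.** Choose a monic basis of $R$ with distinct leading paths, and use the elements $r-\theta(r)$ as rewriting rules. The ambiguities are the chains of length three.

Let $p$ be such a chain, and let $z\in K_3$ be the entry with leading path $p$, scaled to be monic. Applied to $[X_\nu]_3$, both $\theta\otimes1$ and $1\otimes\theta$ give $X_\nu$, and likewise for $Y_\nu$. So $(\theta\otimes1)z=(1\otimes\theta)z$.

The element $z-(\theta\otimes1)z$ is therefore both a combination of terms $(r-\theta(r))\cdot\text{arrow}$ and a combination of terms $\text{arrow}\cdot(r-\theta(r))$. In each expression, one term has leading path $p$ and coefficient 1, and all others have smaller leading paths. So the ambiguity is resolvable relative to the order.

By the diamond lemma [Be], the paths with no subpath in $\Omega$ form a basis of $L$. The same argument applies with $\theta=0$. Hence $\operatorname{gr}L=T_DZ/(R)$ has a quadratic Gröbner basis, and so it is Koszul [Pr, GH].

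Consider the complex $L\otimes_DK_\bullet\otimes_DL$ with differential
$$1\otimes z_1\cdots z_j\otimes1\ \mapsto\ z_1\otimes z_2\cdots z_j\otimes1+(-1)^j\,1\otimes z_1\cdots z_{j-1}\otimes z_j .$$
It is a subcomplex of the normalized bar complex of $L$ relative to $D$, because multiplication sends $R$ into $D$. Its associated graded for the length filtration is the Koszul bimodule resolution of $\operatorname{gr}L$. Hence it resolves $L$. Its terms are finitely generated projective bimodules, so $L$ is $FP_\infty$.

**Vanishing above degree 3.** Let $M$ be an $L$-bimodule. For $j\ge2$, a cochain in $\operatorname{Hom}_{D^e}(K_j,M)$ is described by its values $\alpha_\nu,\beta_\nu$ on $[X_\nu]_j,[Y_\nu]_j$. These are matrices over the appropriate corners of $M$. They are arbitrary for $j\geq3$, and subject to (4) for $j=2$. The coboundary has components
$$\alpha'_\nu=X_\nu\beta_\nu+(-1)^{j+1}\alpha_\nu\Lambda_\nu,\qquad\beta'_\nu=Y_\nu\alpha_\nu+(-1)^{j+1}\beta_\nu\Lambda'_\nu,\tag{5}$$
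where $\Lambda_\nu$ and $\Lambda'_\nu$ are the last factors of $[X_\nu]_{j+1}$ and $[Y_\nu]_{j+1}$.

By (3) and (5), a cocycle is determined by its components $\alpha_\nu$. For $j\ge4$, the coboundary of the $(j-1)$-cochain with components $(0,Y_\nu\alpha_\nu)$ has first components $\alpha_\nu$. So every $j$-cocycle is a coboundary, and $\operatorname{cd}L\le3$.

**Nonvanishing in degree 3.** Let $M=M_2(k)$, with matrix units indexed by $a,b$. For an invertible diagonal $n\times n$ matrix $\lambda$, define an algebra map $\pi_\lambda:L\to M$ by
$$e_a\mapsto e_{aa},\qquad e_b\mapsto e_{bb},\qquad u_{ij}\mapsto\lambda_{ij}e_{ab},\qquad v_{ij}\mapsto(\lambda^{-1})_{ij}e_{ba}.$$
Let $L$ act on $M$ through $\pi_I$ on the left and through $\pi_{q^2}$ on the right. Each corner of $M$ is $k$.

The coboundary of a 2-cochain has $\alpha'_\nu=\beta_\nu-\alpha_\nu q^2$. By (4),
$$\operatorname{tr}\bigl(q^{-1}(\alpha'_1-\alpha'_2)\bigr)=\operatorname{tr}\bigl(q^{-1}(\beta_1-\beta_2)\bigr)-\operatorname{tr}\bigl(q(\alpha_1-\alpha_2)\bigr)=0 .$$
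On the other hand, (5) shows that arbitrary matrices $\alpha_1,\alpha_2$, together with $\beta_\nu=-\alpha_\nu q^{-2}$, define a 3-cocycle. Choosing $\alpha_1=q$ and $\alpha_2=0$ gives a nonzero class in $HH^3(L,M)$. Hence $L$, and therefore $H_0$, is smooth with $\operatorname{cd}=3$.

### 4.5. The crossed product

The algebra $E=k\#_fH_1$ is a left $H_0$-Galois object. A cosemisimple Hopf algebra has bijective antipode, so $E^{\mathrm{op}}$ is a right $H_0$-Galois object, and $k\subset E^{\mathrm{op}}$ is admissible. By Theorem B, $E^{\mathrm{op}}$ is smooth with $\operatorname{cd}=3$. The same then holds for $E$. This completes the proof of Theorem C. ∎
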